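\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{obs}[definition]{Observation}

\newcommand{\Prob}[1]{\mathbf{P} \left( #1 \right)}
\newcommand{\Expec}[1]{\mathbf{E} \left[ #1 \right]}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\qed}{\hspace*{\fill}$\square$}

\begin{document}

\title{\bf Flooding in Stationary Markovian Evolving Graphs: \\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Clementi, Monti, Pasquale and Silvestri bounds the \emph{flooding time} of every stationary \emph{Markovian evolving graph} by a sum $S$ that measures node expansion across all set sizes.

We derive this theorem from one inequality. We spread a total weight of $2S$ over the interval $[1,n-1]$ and check that, in every expanding step except the last, the number of informed nodes moves across weight at least $1$. The proof has no phases, no case analysis and no time reversal.

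It also gives slightly more than the original statement. If each snapshot fails to expand with probability at most $\varepsilon$, then flooding takes more than $6S$ steps with probability at most $2\varepsilon$, and the expansion coefficients need not be monotone.
\end{abstract}

\section{Introduction}

\textbf{Evolving graphs and Flooding.}
A \emph{Markovian evolving graph} \cite{AKL08} is a network on $n$ fixed nodes whose edge set changes according to a Markov chain. In the \emph{flooding} process, a message starts at one node and, at each step, passes along all the current edges that leave the informed set. No protocol can spread the message faster, so the time that flooding takes is a basic parameter of the network.

Clementi, Monti, Pasquale and Silvestri \cite{CMPS11} bounded this time in terms of node expansion. Fix scales $1 = h_0 \leqslant h_1 < \dots < h_s = n/2$ and coefficients $k_1 \geqslant \dots \geqslant k_s > 0$. Suppose that the chain is stationary and that, with probability at least $1-1/n^2$, a snapshot has the following property: for each $i$, every set $I$ of at most $h_i$ nodes has at least $k_i|I|$ outside neighbors. Their main result \cite[Theorem~2.5]{CMPS11} says that the flooding time is then $\mathcal{O}(S)$ with probability at least $1-1/n$, where
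\begin{equation}\label{eq:S}
S \, = \, \sum_{i=1}^{s} \frac{\log (h_i/h_{i-1})}{\log (1+k_i)} .
\end{equation}
From it they obtain nearly tight bounds for geometric mobile networks and for edge-Markovian graphs.

\medskip \noindent \textbf{Our results.}
We give a short, self-contained proof of this theorem, with explicit constants.

The proof in \cite{CMPS11} bounds the time spent at each scale by the ceiling of the corresponding term of~\eqref{eq:S}. These ceilings may add up to far more than $S$, so a second argument, based on the monotonicity of the $k_i$'s, regroups the scales that are crossed in a single step. This reaches $n/2$ nodes. A third argument runs the process backward to cover the other half, and a union bound makes all the relevant snapshots expand.

We look at one step only. The nodes that become informed in this step separate the nodes informed earlier from the nodes that remain uninformed, and we apply expansion to the \emph{smaller of the two sides}. The result is inequality~\eqref{eq:step} below. It holds in the same form however many scales the step crosses, and whether the step occurs before, after or across the midpoint $n/2$. Summing it over time shows that an unfinished flooding has met at most $2S$ expanding snapshots. Markov's inequality then completes the proof.

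\smallskip \noindent \emph{Earlier work on flooding.}
The only earlier proof of the theorem that we know is the original one. Talak, Karaman and Modiano \cite{TKM17} restate the theorem and refer to that proof when they extend it. Clementi, Silvestri and Trevisan \cite{CST12} prove a different bound, which involves the mixing time and allows disconnected snapshots. For static graphs and a single scale, the statement reduces to the classical diameter bound for expanders, usually proved by growing two balls until they meet (see, e.g., \cite[Lemma~6.2]{DSBCG22}).

\smallskip \noindent \emph{Origin of the technique.}
Bounding a running time by the integral of a reciprocal rate of progress is a known device. It appears in Karp, Upfal and Wigderson \cite{KUW88} and in the \emph{variable drift} theorems (see \cite{L17}). Lov\'asz and Kannan \cite{LK99} integrate an expansion profile to bound mixing times, and Benjamini and Kozma \cite{BK05} sum one over dyadic scales to bound effective resistances. Normalizing by $\min\{x,n-x\}$ is standard in Cheeger-type isoperimetry (see \cite{BH97}). The fact that expansion also applies to the uninformed set is already used in \cite{CMPS11}. Our contribution is to combine these ideas into a single two-sided estimate. No result of the cited papers is used in our proofs.

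\medskip \noindent \textbf{Organization of the paper.}
Section~\ref{sec::gen} contains the definitions and the whole proof. Section~\ref{sec::tight} tests the constants on two examples, and Section~\ref{sec::concl} closes with some remarks.

\section{Markovian evolving graphs: the general theorem and its proof}\label{sec::gen}

All graphs are undirected and have node set $[n] = \{1,\dots,n\}$. Since the theorem is asymptotic, we assume $n \geqslant 4$. Logarithms are natural, and \emph{w.h.p.} means with probability at least $1-1/n$. For a set $I$ of nodes, $N(I)$ is the set of nodes outside $I$ that are adjacent to a node of $I$.

Given graphs $G_0, G_1, \dots$ and a source $v$, the informed sets are
$$
I_0 = \{v\}, \qquad I_{t+1} = I_t \cup N(I_t),
$$
where $N(I_t)$ is taken in $G_t$. The \emph{flooding time} $T$ is the least $t$ such that $I_t = [n]$ for every source, and $T = \infty$ if there is no such $t$.

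\begin{definition}[Stationary Markovian evolving graph]
A sequence of random graphs $G_0, G_1, \dots$ is a \emph{stationary Markovian evolving graph} if $G_t = f(X_t)$ for a fixed map $f$ and a Markov chain $\{X_t\}$ started from a stationary distribution. In particular, all the $G_t$'s have the same distribution.
\end{definition}

\noindent This covers both versions of the model in \cite{CMPS11}; the basic one is the case where $f$ is the identity.

\begin{definition}[Expanders and good graphs]
A graph is an \emph{$(h,k)$-expander} if $|N(I)| \geqslant k|I|$ whenever $|I| \leqslant h$. Given reals $1 = h_0 \leqslant h_1 < \dots < h_s = n/2$ and $k_1, \dots, k_s > 0$, a graph is \emph{good} if it is an $(h_i,k_i)$-expander for all $i = 1, \dots, s$.
\end{definition}

\noindent From now on the two sequences are fixed, and $S$ is the sum~\eqref{eq:S}. We begin with a deterministic statement.

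\begin{lemma}[Counting good snapshots]\label{lemma:count}
For any sequence of graphs and any integer $\tau \geqslant 0$, if $T > \tau$ then at most $2S$ of the graphs $G_0, \dots, G_{\tau-1}$ are good.
\end{lemma}
\proof
For real $x \in [1,n-1]$, let $\mu(x) = \min\{x, n-x\}$, and let $k(x) = k_i$ for the least $i \geqslant 1$ with $\mu(x) \leqslant h_i$. Define the weight
$$
w(x) \, = \, \frac{1}{\mu(x) \log(1+k(x))}.
$$
It is symmetric about $n/2$, so
$$
\int_1^{n-1} w(x)\,dx \, = \, 2 \sum_{i=1}^s \int_{h_{i-1}}^{h_i} \frac{dx}{x \log(1+k_i)} \, = \, 2S .
$$
Choose a source with $I_\tau \neq [n]$. The intervals $[\,|I_t|, |I_{t+1}|\,]$, for $t < \tau$, lie in $[1,n-1]$ and have disjoint interiors. It therefore suffices to show that such an interval $[a,b]$ has weight at least $1$ when $G_t$ is good.

No edge of $G_t$ joins $I_t$ to $[n] \setminus I_{t+1}$. So the smaller of these two sets, which has $c = \min\{a, n-b\} \geqslant 1$ nodes, has at most $b-a$ neighbors. For every $x \in [a,b]$ we have $c \leqslant \mu(x)$, and the expansion of this set gives $k(x) \leqslant (b-a)/c$. In particular $b > a$. Moreover,
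$$
\int_a^b \frac{dx}{\mu(x)}
\, \geqslant \, \max\left\{ \int_a^b \frac{dx}{x}, \, \int_a^b \frac{dx}{n-x} \right\}
\, = \, \max\left\{ \log\frac{b}{a}, \, \log\frac{n-a}{n-b} \right\}
\, = \, \log\left(1 + \frac{b-a}{c}\right).
$$
Hence
\begin{equation}\label{eq:step}
\int_a^b w(x)\,dx \, \geqslant \, \frac{1}{\log\left(1 + \frac{b-a}{c}\right)} \int_a^b \frac{dx}{\mu(x)} \, \geqslant \, 1 ,
\end{equation}
as required.
\qed

\medskip \noindent The case $\varepsilon = 1/n^2$ of the next statement contains Theorem~2.5 of \cite{CMPS11}.

\begin{theorem}\label{theorem:main}
Consider a stationary Markovian evolving graph in which $G_0$ is good with probability at least $1-\varepsilon$, where $\varepsilon < 1$. Then
$$
\Prob{T > 6S} \, \leqslant \, 2\varepsilon .
$$
In particular, if $\varepsilon \leqslant 1/(2n)$, then w.h.p.
$$
T \, = \, \mathcal{O}\left( \sum_{i=1}^{s} \frac{\log (h_i/h_{i-1})}{\log (1+k_i)} \right).
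$$
\end{theorem}
\proof
Let $\tau = \lceil 4S \rceil$, and let $B$ count the graphs among $G_0, \dots, G_{\tau-1}$ that are not good. Stationarity gives $\Expec{B} \leqslant \varepsilon\tau$. If $T > \tau$, then $B \geqslant \tau - 2S \geqslant \tau/2$ by Lemma~\ref{lemma:count}. By Markov's inequality, $\Prob{T > \tau} \leqslant 2\varepsilon$.

It remains to remove the rounding. A good graph exists, and a single node of it has at most $n-1$ neighbors, so $1+k_i \leqslant n$ for all $i$. Thus $S \geqslant \log(n/2)/\log n \geqslant 1/2$, and $\tau \leqslant 4S+1 \leqslant 6S$.
\qed

\begin{obs}
The proof in \cite{CMPS11} takes the hypothesis to mean that all $s \leqslant n/2$ expansion properties hold together with probability $1-1/n^2$. It is enough that each of them holds separately with this probability, since we may then take $\varepsilon = s/n^2 \leqslant 1/(2n)$.
\end{obs}

\noindent The applications in \cite{CMPS11} use the theorem through the following form (Corollary~2.6 there), so they carry over unchanged.

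\begin{cor}
Consider a stationary Markovian evolving graph and positive reals $k_1, \dots, k_{\lfloor n/2 \rfloor}$. If, with probability at least $1-1/n^2$, the graph $G_0$ is an $(i,k_i)$-expander for all $i \leqslant n/2$, then w.h.p.
$$
T \, = \, \mathcal{O}\left( \sum_{i=1}^{\lfloor n/2 \rfloor} \frac{1}{i \log (1+k_i)} \right).
$$
\end{cor}
\proof
Apply Theorem~\ref{theorem:main} with $s = \lfloor n/2 \rfloor$, $h_i = i$ for $1 \leqslant i < s$, and $h_s = n/2$. This is allowed because set sizes are integers. The first term of $S$ is zero, and for $i \geqslant 2$ we have
$$
\log\frac{h_i}{h_{i-1}} \, \leqslant \, \frac{h_i - h_{i-1}}{h_{i-1}} \, \leqslant \, \frac{3}{2(i-1)} \, \leqslant \, \frac{3}{i} .
$$
\qed

\section{Static graphs: tightness of the constants}\label{sec::tight}

When every snapshot is good, Lemma~\ref{lemma:count} with $\tau = \lfloor 2S \rfloor + 1$ gives $T \leqslant 2S+1$. A graph that never changes already shows that this bound can be nearly attained.

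\begin{obs}
The factor $2$ in the bound $T \leqslant 2S+1$ cannot be replaced by a smaller constant.
\end{obs}
\proof
Let $n$ be even and let every $G_t$ be the same path, so that $T = n-1$. Every nonempty proper subset of the nodes has a neighbor, so the path is good for $h_i = i$ and $k_i = 1/i$, where $1 \leqslant i \leqslant n/2$. From $y/(1+y) \leqslant \log(1+y) \leqslant y$ we get
$$
S \, = \, \sum_{i=2}^{n/2} \frac{\log\left(1+\frac{1}{i-1}\right)}{\log\left(1+\frac{1}{i}\right)}
\, \leqslant \, \sum_{i=2}^{n/2} \frac{i+1}{i-1} \, = \, \frac{n}{2} + \mathcal{O}(\log n).
$$
\qed

\medskip \noindent The failure probability in Theorem~\ref{theorem:main} is also optimal up to the factor $2$. Let $G_0$ be a fixed good graph with probability $1-\varepsilon$ and the empty graph otherwise, and let $G_t = G_0$ for all $t$. This chain is stationary, and $T = \infty$ with probability $\varepsilon$.

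\section{Conclusions}\label{sec::concl}

The sum in the theorem of Clementi, Monti, Pasquale and Silvestri is half the total mass of a weight function, and every good snapshot that does not complete the flooding uses up at least one unit of that mass.

Neither the Markov property nor the monotonicity of the $k_i$'s enters this argument, and stationarity serves only to bound $\Expec{B}$. Theorem~\ref{theorem:main} therefore holds for every sequence of random graphs, with arbitrary dependence across time, in which each snapshot is good with probability at least $1-\varepsilon$. The argument says nothing about networks whose snapshots are typically disconnected, because good graphs are connected. For those networks one needs methods that exploit the dynamics, such as the one in \cite{CST12}.

\end{document}
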